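\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\Tri}{\texttt{INC-TRI}}
\newcommand{\Map}{\texttt{INC-MAP}}
\newcommand{\Non}{\texttt{INC-NONORIENTABLE}}
\newcommand{\Trace}{\texttt{Trace}}
\newcommand{\Build}{\texttt{Build}}

\title{Uniform generation of random maps with given genus\\ in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an algorithm that generates a rooted triangulation with $2n$ faces and genus $g$ exactly uniformly at random, in time polynomial in $n$ for all $g$. After $O(n^4)$ arithmetic operations of preprocessing, each sample takes $O(n^3)$ operations. Polynomial-time samplers were previously available for fixed genus and for nearly maximal genus. When $g$ is proportional to $n$, the best earlier bound we know of is $\exp(O(\sqrt n))$. Our method is rejection-free and resembles the incremental relaxation of Arman, Gao and Wormald. We anchor a triangulation by an order in which its edges can be glued, and show that the weights needed to relax this anchoring lie in a space of small dimension. The same method gives polynomial-time uniform samplers for (i) rooted maps with given numbers of vertices, edges and faces, and (ii) triangulations and maps on any given non-orientable surface.
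\end{abstract}

\noindent\textbf{Keywords:} randomised generation algorithms, random maps, high genus, incremental relaxation

\section{Introduction}\label{s:intro}

A map is a closed surface presented as a collection of polygons whose sides are glued in pairs. Uniformly random maps of a given size and topology are the standard discrete model of a random surface, and generating them is a basic problem in combinatorial sampling. On the sphere it is well understood: bijections with trees give very fast algorithms, such as those of Schaeffer~\cite{Sch} and of Poulalhon and Schaeffer~\cite{PS}. Chapuy, Marcus and Schaeffer~\cite{CMS} extended the bijective method to orientable surfaces, and Chapuy and Do{\l}\k{e}ga~\cite{CD} to all surfaces. In genus $g$ the trees are replaced by labelled one-face maps whose labels must be consistent around $2g$ independent cycles, and the resulting samplers are efficient when $g$ is fixed. At the other extreme, one can glue $2n$ triangles at random, as did Brooks and Makover~\cite{BM}, and reject until the genus is correct. A random gluing has only about $\log n$ vertices~\cite{Gam}, so this is useful only when $g$ is within $O(\log n)$ of its maximum.

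Between these extremes lies the high genus regime, in which $g$ is proportional to $n$. Its geometry has been studied intensively. Budzinski and Louf~\cite{BL} found the local limit of uniform triangulations in this regime, and Budzinski, Chapuy and Louf~\cite{BCL} showed that their diameter is logarithmic. However, to our knowledge no polynomial-time algorithm has been found to generate them, even approximately. The difficulty is not one of counting. Recurrences of Goulden and Jackson~\cite{GJ}, Carrell and Chapuy~\cite{CC}, and Bonzom, Chapuy and Do{\l}\k{e}ga~\cite{BCD} count triangulations and maps on any surface in polynomial time. But these recurrences come from integrable hierarchies, and they do not say how to assemble a map from smaller ones. We know of bijective explanations only in special cases, notably for planar maps~\cite{Louf} and for maps with one face~\cite{CFF}. A polynomial mixing bound for a chain of edge flips would also give an exact sampler, by a theorem of G\"obel, Liu, Manurangsi and Pappik~\cite{GLMP}. The bounds of this kind that we know of, such as that of Caraceni and Stauffer~\cite{CS}, are for the sphere.

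In this paper we give a polynomial-time exactly uniform sampler for every genus. To explain it, we first recall the one general method that was available. Following Tutte~\cite{Tut} and Walsh and Lehman~\cite{WL}, one builds the map an edge at a time. At each step a fixed rule selects an unglued side of the part already built. This side is glued either to a new polygon or to another unglued side. Given the number of ways to complete each intermediate state, the recursive method~\cite{NW} makes every choice with the correct probability. However, the boundary of the part already built can have many components, and the state must record all their lengths. The states are thus indexed by integer partitions, and the method takes time $\exp(O(\sqrt n))$.

We avoid this cost using a weighting that resembles \emph{incremental relaxation}, which Arman, Gao and Wormald~\cite{AGW} introduced to generate graphs with given degrees. They generate an object together with some extra structure, called an anchoring. The anchoring is a nested sequence of constraints, and these are removed one at a time. Each removal is corrected by a rejection that involves only the number $b$ of ways to add that single constraint. The total number of anchorings of the object, which may be hard to compute, is never needed.

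Our anchoring of a map is the entire order in which its sides are selected. We discard the fixed rule and allow \emph{any} unglued side to be selected at each step. The number $b$ is then simply the current length of the boundary. Rejection would be far too expensive here, since there are linearly many steps and $b$ varies widely. Instead we generate the anchored map with probability proportional to the product of the numbers $1/b$, after which the anchoring can be relaxed with no rejection at all. The benefit of anchoring in this way is symmetry. Summed over all choices of a side, the steps act on boundary lengths by two differential operators, and these preserve the span of the hook Schur functions. In degree $L$ this span has dimension $L$. Consequently the total weight of all ways to \emph{reach} any one of the $\exp(O(\sqrt n))$ states can be read from a table of polynomial size. We have no such formula for the ways to \emph{complete} a state, so the algorithm chooses its states in reverse order, beginning with the closed surface.

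Several ingredients have appeared in other settings. Building a map side by side is the peeling process of Watabiki~\cite{Wat} and Angel~\cite{Ang}, and selecting the side uniformly gives the Eden model, studied on planar triangulations by Curien and Le Gall~\cite{CLG}. Hook characters were used to count one-face maps by Jackson~\cite{Jac} and Zagier~\cite{Zag}. The invariance of the hook space is an algebraic counterpart of the fact, used by Marinari and Parisi~\cite{MP}, that the Langevin dynamics of the cubic matrix model is a system of free fermions. Our differential identities are of the kind satisfied by kernel functions of Calogero--Sutherland operators~\cite{SV}. We prove directly all the identities we need.

Section~\ref{s:relax} describes the method in general terms. We apply it to triangulations in Section~\ref{s:tri}, to general maps in Section~\ref{s:maps}, and to non-orientable surfaces in Section~\ref{s:non}.

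\section{Main results}

Until Section~\ref{s:non}, all polygons are oriented, and two sides that are glued are identified in opposite directions. A \emph{map} is a connected surface obtained by gluing in pairs all the sides of finitely many polygons, its \emph{faces}. Loops and multiple edges are allowed, and two sides of one face may be glued together. A map is \emph{rooted} by distinguishing one side. Rooted maps are considered up to isomorphisms that preserve the root and the orientation. By connectedness, such an isomorphism is unique when it exists.

Let $\T(n,g)$ be the set of rooted maps of genus $g$ with $2n$ faces, all of them triangles. By Euler's formula, these triangulations have $3n$ edges and $n+2-2g$ vertices. This is the class studied in~\cite{GJ,BL,BCL}. We always assume that the class to be sampled is non-empty; the algorithms detect when it is not.

By an \emph{operation} we mean an arithmetic operation or comparison on integers with $O(n^2)$ bits, or the choice of a uniformly random integer from an interval with such endpoints. Each operation can be performed exactly in expected polynomial time using fair random bits. Our first algorithm, \Tri, is described in Section~\ref{s:tri}. Its uniformity is proved in Section~\ref{s:unif} and its complexity is bounded in Section~\ref{s:time}.

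\begin{thm}\label{t:tri}
For all $n$ and $g$, algorithm \Tri\ generates a uniformly random element of $\T(n,g)$. It computes a table of $O(n^4)$ integers, depending only on $n$, in $O(n^4)$ operations. Each sample then takes $O(n^3)$ operations.
\end{thm}

Our second algorithm, described in Section~\ref{s:maps}, places no restriction on the degrees of the faces.

\begin{thm}\label{t:map}
Algorithm \Map\ generates a uniformly random rooted map with $n$ edges, $n_v$ vertices and $n_f$ faces, using $O(n^5)$ operations of preprocessing and $O(n^3)$ operations per sample. If only $n$ and the genus are specified, the preprocessing takes $O(n^4)$ operations.
\end{thm}

The proof also gives a uniform sampler for rooted bipartite quadrangulations of given size and genus. Our third algorithm, described in Section~\ref{s:non}, deals with the remaining closed surfaces.

\begin{thm}\label{t:non}
Given $n$ and the Euler characteristic of a closed non-orientable surface, algorithm \Non\ generates a uniformly random rooted triangulation of that surface with $2n$ faces. It also generates a uniformly random rooted map on that surface with $n$ edges, with or without a prescribed number of vertices. Its expected run time is polynomial in $n$, uniformly over all surfaces.
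\end{thm}

We do not treat other prescribed face degrees, or triangulations in which loops and multiple edges are forbidden.

\section{Relaxation without rejection}\label{s:relax}

Let $\F_0,\ldots,\F_k$ be finite sets, with a surjection $P:\F_i\to\F_{i-1}$ for each $1\le i\le k$. We regard $\F_0$ as the set of objects to be generated, $\F_i$ as the set of objects anchored by $i$ constraints, and $P$ as the removal of the last constraint. For $F\in\F_i$ with $i<k$, let $b(F)=|P^{-1}(F)|$. For $F\in\F_k$, put $F_k=F$ and $F_{i-1}=P(F_i)$, and define
\[
 w(F)=\prod_{i=0}^{k-1}\frac1{b(F_i)}.
\]
The following is a weighted form of the Relaxation Lemma of~\cite{AGW}. The same identity underlies Knuth's estimator for the size of a tree~\cite{Knu}.

\begin{lemma}\label{l:relax}
For each $T\in\F_0$, the sum of $w(F)$ over all $F\in\F_k$ with $F_0=T$ is $1$. Hence, if $F\in\F_k$ is chosen with probability proportional to $w(F)$, then $F_0$ is uniform in $\F_0$.
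\end{lemma}

\begin{proof}
Each element $F'$ of $\F_{k-1}$ has $b(F')$ preimages. Summing over them cancels the last factor of $w$, and leaves the corresponding sum for $\F_0,\ldots,\F_{k-1}$. The result follows by induction on $k$.
\end{proof}

In~\cite{AGW}, a uniformly random $F$ is accepted with probability proportional to $w(F)$. We now give a way to sample from $w$ directly.

Suppose that the objects are assembled from a fixed initial piece by a sequence of \emph{moves}. We call such a sequence a \emph{run}, and call the partially assembled objects \emph{patches}. Suppose that each patch has a \emph{type} $X$ which determines
\begin{itemize}
\item the number $t(X)$ of moves in any run that produces the patch;
\item for each type $Y$, the number $c(X,Y)$ of moves that turn the patch into one of type $Y$;
\item a positive integer $b(X)$, provided that some move can be applied to the patch.
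\end{itemize}
In our applications $b(X)$ is the number of ways to extend an anchoring of a \emph{fixed} final object, which is smaller than the number of moves. The \emph{weight} of a run that passes through types $X_0,\ldots,X_t$ is $\prod_{i<t}1/b(X_i)$. Let $W(Y)$ be the total weight of the runs that end in type $Y$. The initial type $X_0$ has $W(X_0)=1$, and considering the last move gives
\begin{equation}\label{e:W}
 W(Y)=\sum_X \frac{W(X)\,c(X,Y)}{b(X)}\qquad\text{for } Y\ne X_0 .
\end{equation}
For a type $Y$ with $W(Y)>0$, we generate a run in two passes.

\begin{quote}
\textbf{procedure} \Trace$(Y)$:\\
Set $t=t(Y)$ and $X_t=Y$.\\
For $i=t-1,\ldots,0$, set $X_i=X$ with probability $\dfrac{W(X)\,c(X,X_{i+1})}{b(X)\,W(X_{i+1})}$.\\
Output $(X_0,\ldots,X_t)$.

\medskip
\textbf{procedure} \Build$(X_0,\ldots,X_t)$:\\
Start with the initial patch.\\
For $i=0,\ldots,t-1$, apply a move chosen uniformly from the $c(X_i,X_{i+1})$ moves that lead to type $X_{i+1}$.\\
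Output the resulting patch.
\end{quote}

\begin{lemma}\label{l:passes}
In \Build$(\Trace(Y))$, each run ending in type $Y$ is performed with probability equal to its weight divided by $W(Y)$.
\end{lemma}

\begin{proof}
By~\eqref{e:W}, the probabilities in each step of \Trace\ sum to $1$. A given run with types $X_0,\ldots,X_t=Y$ is performed with probability
\[
 \prod_{i=0}^{t-1}\frac{W(X_i)\,c(X_i,X_{i+1})}{b(X_i)\,W(X_{i+1})}\cdot\frac1{c(X_i,X_{i+1})}
 =\frac{1}{W(Y)}\prod_{i=0}^{t-1}\frac1{b(X_i)}. \qedhere
\]
\end{proof}

Note that \Trace\ never lists all the types. It only needs to evaluate $W$ at the possible predecessors of the types that it visits.

\section{Algorithm \Tri}\label{s:tri}

We define the patches, moves and types in Section~\ref{s:moves}, and the polynomials $f_m(i,j)$ from which $W$ is evaluated in Section~\ref{s:weights}. The algorithm is as follows.

\begin{quote}
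\textbf{Algorithm} \Tri$(n,g)$:\\
Compute $f_m(i,j)$ for all $m\le 2n$ using~\eqref{e:f}.\\
Set $Y=(2n,\,n+2-2g,\,\emptyset)$.\\
Output \Build$(\Trace(Y))$, evaluating $W$ by Corollary~\ref{c:eval}.
\end{quote}

\subsection{Patches and moves}\label{s:moves}

A \emph{patch} is a connected surface obtained from $m\ge1$ triangles by gluing some of their sides in pairs, together with a root side. The unglued sides are \emph{open}. They form disjoint cycles, which make up the boundary of the patch. A vertex is \emph{interior} if it is not on the boundary. The type of the patch is $X=(m,v,\lambda)$, where $v$ is the number of interior vertices and $\lambda$ is the partition that lists the lengths of the boundary cycles. We write $L=|\lambda|$ for the number of open sides, and set $b(X)=L$. Connectedness implies $L\le m+2$.

The initial patch is a single triangle with a root side, and has type $(1,0,(3))$. A move \emph{selects} an open side $s$, lying on a cycle of length $k$ say, and does one of the following.
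\begin{description}
\item[Attach.] Glue $s$ to a new triangle. The cycle of length $k$ becomes one of length $k+1$.
\item[Split.] Glue $s$ to another side $s'$ of the same cycle. Suppose that the cycle consists of $s$, then $a$ sides, then $s'$, then $a'$ sides, so that $a+a'=k-2$. It is replaced by two cycles of lengths $a$ and $a'$.
\item[Join.] Glue $s$ to a side $s'$ of a different cycle, of length $l$. The two cycles are replaced by one of length $k+l-2$.
\end{description}
In this description, each cycle of length $0$ stands for a new interior vertex. Selecting $s$ and gluing it to $s'$ is a different move from selecting $s'$ and gluing it to $s$. Every move glues one pair of sides, so $t(X)=(3m-L)/2$. The list above shows that $c(X,Y)$ depends only on the types.

We record $v$ and $\lambda$ by the monomial $N^vp_\lambda$, where $N,p_1,p_2,\ldots$ are indeterminates and $p_\lambda=p_{\lambda_1}p_{\lambda_2}\cdots$. Put $p_0=N$, and write $\partial_k=\partial/\partial p_k$ for $k\ge1$. Define
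\begin{equation}\label{e:ops}
 U=\sum_{k\ge1}k\,p_{k+1}\partial_k,\qquad
 S=\sum_{k\ge2}k\sum_{a+a'=k-2}p_ap_{a'}\,\partial_k,\qquad
 J=\sum_{k,l\ge1}kl\,p_{k+l-2}\,\partial_k\partial_l ,
\end{equation}
and $D=S+J$. Applied to the monomial of a patch, $U$, $S$ and $J$ give the sum of the monomials resulting from all attach, split and join moves respectively. Let
\[
 \Phi_{m,L}=\sum_{v\ge0}\ \sum_{|\lambda|=L}W(m,v,\lambda)\,N^vp_\lambda .
\]
Then $\Phi_{1,3}=p_3$, and $\Phi_{m,L}=0$ if $m=0$ or $L>m+2$. In all other cases~\eqref{e:W} becomes
\begin{equation}\label{e:Phi}
 \Phi_{m,L}=\frac{U\Phi_{m-1,L-1}}{L-1}+\frac{D\Phi_{m,L+2}}{L+2},
\end{equation}
where the first term is omitted if $L\le1$.

\subsection{Evaluating the weights}\label{s:weights}

Define polynomials $h_{i,j}$ in $p_1,p_2,\ldots$ by
\begin{equation}\label{e:hook}
 \exp\Big(\sum_{k\ge1}\frac{x^k-y^k}{k}\,p_k\Big)=1+(x-y)\sum_{i,j\ge0}h_{i,j}\,x^iy^j .
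\end{equation}
This is possible because the left side equals $1$ when $x=y$. Set $h_{i,j}=0$ if $i<0$ or $j<0$. If the $p_k$ are read as power sums, then $(-1)^jh_{i,j}$ is the Schur function of the hook $(i+1,1^j)$, although we will not use this. As usual, $z_\lambda=\prod_k k^{m_k}m_k!$, where $m_k$ is the number of parts of $\lambda$ equal to $k$.

\begin{lemma}\label{l:hook}
The following hold.
\begin{enumerate}
\item[(a)] $p_L=\sum_{i+j=L-1}h_{i,j}$ for all $L\ge1$.
\item[(b)] If $|\lambda|=i+j+1$, the coefficient of $p_\lambda$ in $h_{i,j}$ is $z_\lambda^{-1}[y^j]\,(1-y)^{-1}\prod_r(1-y^{\lambda_r})$. For all other $\lambda$ it is $0$.
\item[(c)] $Uh_{i,j}=(i+1)h_{i+1,j}+(j+1)h_{i,j+1}$ for all $i,j\ge0$.
\item[(d)] $Dh_{1,0}=N(N+1)$ and $Dh_{0,1}=N(N-1)$. If $i,j\ge0$ and $i+j\ge2$, then
\[
 Dh_{i,j}=(N+i)(N+i-1)\,h_{i-2,j}-(N-j)(N-j+1)\,h_{i,j-2}.
\]
\end{enumerate}
\end{lemma}

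We prove Lemma~\ref{l:hook} in Section~\ref{s:proof}. It allows us to solve~\eqref{e:Phi} within the span of the $h_{i,j}$. Define polynomials $f_m(i,j)\in\mathbb Q[N]$ as follows, writing $L=i+j+1$. Set $f_m(i,j)=0$ if $m=0$, $i<0$, $j<0$ or $L>m+2$. Set $f_1(2,0)=f_1(1,1)=f_1(0,2)=1$. In all other cases set
\begin{equation}\label{e:f}
\begin{split}
 f_m(i,j)={}&\frac{i\,f_{m-1}(i-1,j)+j\,f_{m-1}(i,j-1)}{L-1}\\
 &+\frac{(N+i+1)(N+i+2)f_m(i+2,j)-(N-j-1)(N-j-2)f_m(i,j+2)}{L+2},
\end{split}
\end{equation}
omitting the first fraction if $L=1$. These are computed in order of increasing $m$ and, for each $m$, decreasing $L$. They vanish unless $L\equiv m\pmod 2$.

\begin{cor}\label{c:eval}
For $L\ge1$ we have $\Phi_{m,L}=\sum_{i+j=L-1}f_m(i,j)\,h_{i,j}$. Consequently, if $|\lambda|=L\ge 1$, then
\begin{equation}\label{e:eval}
 W(m,v,\lambda)=\frac1{z_\lambda}\sum_{j=0}^{L-1}\Big([N^v]f_m(L-1-j,j)\Big)\Big([y^j]\frac{\prod_r(1-y^{\lambda_r})}{1-y}\Big).
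\end{equation}
Moreover, $\Phi_{m,0}=\frac12N(N+1)f_m(1,0)+\frac12N(N-1)f_m(0,1)$.
\end{cor}

\begin{proof}
We use induction in the order just given. The case $(m,L)=(1,3)$ is Lemma~\ref{l:hook}(a). For the inductive step, substitute the expansions of $\Phi_{m-1,L-1}$ and $\Phi_{m,L+2}$ into~\eqref{e:Phi} and apply parts (c) and (d) of the lemma. Collecting the terms in $h_{i,j}$ gives~\eqref{e:f}. Part (b) now yields~\eqref{e:eval}. The last claim follows from $\Phi_{m,0}=D\Phi_{m,2}/2$ and part (d).
\end{proof}

For example, $\Phi_{2,0}=4N^3+N$ and $\Phi_{4,0}=32N^4+28N^2$. The coefficients are the known numbers of rooted triangulations of the sphere and the torus with two and four faces.

\subsection{Uniformity}\label{s:unif}

\begin{thm}\label{t:unif}
The output of \Tri$(n,g)$ is uniformly distributed in $\T(n,g)$.
\end{thm}

\begin{proof}
Fix a representative of each element of $\T(n,g)$, and let $\F_0$ be the set of these representatives. For $T\in\F_0$, let $T_0$ be the patch consisting of the root triangle of $T$ with no sides glued. Given $T_{i-1}$ and an open side $s_i$ of it, form $T_i$ by gluing $s_i$ to its partner in $T$. If the triangle containing that partner is not yet in the patch, it is added. For $1\le i\le 3n$, let $\F_i$ be the set of all tuples $(T,s_1,\ldots,s_i)$ obtained in this way, and let $P$ delete the last entry.

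If $T_i$ has no open side, then it is all of $T$ because $T$ is connected, and so $i=3n$. Hence each map $P$ is surjective. Furthermore, $b(T,s_1,\ldots,s_i)$ is the number of open sides of $T_i$, which is $b(X)$ for the type $X$ of $T_i$.

Each element of $\F_{3n}$ therefore determines a run of the same weight, ending in the type $Y=(2n,n+2-2g,\emptyset)$. Conversely, a run ending in $Y$ produces a rooted triangulation with $2n$ faces and $n+2-2g$ vertices, and hence of genus $g$. There is a unique isomorphism from this triangulation to a member $T$ of $\F_0$. It carries the sides selected by the run to sides $s_1,\ldots,s_{3n}$ such that $(T,s_1,\ldots,s_{3n})\in\F_{3n}$. These two constructions are inverse to each other.

By Lemma~\ref{l:passes}, the algorithm thus chooses $F\in\F_{3n}$ with probability proportional to $w(F)$, and outputs $F_0$. By Lemma~\ref{l:relax}, the output is uniform. The same lemma gives $W(Y)=|\T(n,g)|$.
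\end{proof}

\subsection{Time and space complexity}\label{s:time}

Theorem~\ref{t:tri} follows from Theorem~\ref{t:unif} and the next result.

\begin{thm}\label{t:time}
The table used by \Tri\ consists of $O(n^4)$ integers and is computed in $O(n^4)$ operations. Given the table, \Trace\ and \Build\ take $O(n^3)$ operations.
\end{thm}

\begin{proof}
We begin with the table. There are $O(n^3)$ triples $(m,i,j)$. A non-zero $f_m(i,j)$ is obtained from the initial values by $t=(3m-L)/2\le3n$ levels of the recurrence~\eqref{e:f}. Each level increases the degree in $N$ by at most $2$. So each polynomial has $O(n)$ coefficients and is computed in $O(n)$ operations.

Let $\Lambda$ be the least common multiple of $1,\ldots,2n+2$, so that $\log\Lambda=O(n)$ by Chebyshev's bound. We store $\Lambda^tf_m(i,j)$, which has integer coefficients. Each level of~\eqref{e:f} multiplies the largest sum of absolute values of the coefficients by $O(n^2)$. The stored integers therefore have $O(n^2)$ bits.

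Next consider a step of \Trace\ from a type $Y=(m,v,\lambda)$. If $c(X,Y)>0$, the partition of $X$ is obtained from $\lambda$ in one of three ways:
\begin{itemize}
\item a part of size at least $2$ is decreased by $1$;
\item two parts $a,a'$ are replaced by $a+a'+2$;
\item a part $a$ is replaced by two positive parts with sum $a+2$.
\end{itemize}
In the last two cases $a$ and $a'$ are also allowed to be $0$. The choice made determines the other entries of $X$. The distinct part sizes of $\lambda$ have sum at most $2n+2$, so there are $O(\sqrt n)$ of them, and there are $O(n)$ choices in total. Each choice accounts for a number of moves that can be read from~\eqref{e:ops} and the multiplicities of the parts of $X$. Adding these numbers over the choices that give the same $X$ yields $c(X,Y)$. We discard any $X$ whose indices are outside the range of the table, since $W(X)=0$ for these.

We compute $\prod_r(1-y^{\lambda_r})$ once, in $O(n^2)$ operations. For each $X$, the polynomial needed in~\eqref{e:eval} is obtained from it by at most four multiplications or exact divisions by binomials $1-y^k$. Each of these takes $O(n)$ operations, as does the rest of~\eqref{e:eval}. By the definition of $W$, the numbers $\Lambda^{t(Y)}W(X)c(X,Y)/b(X)$ are non-negative integers. They have $O(n^2)$ bits, so $X$ can be chosen using a single random integer. Thus a step of \Trace\ takes $O(n^2)$ operations.

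In a step of \Build, we list the boundary cycles and the position of each open side on its cycle. There are $O(n^2)$ moves, each of which removes and inserts at most three parts in total. Comparing this change with the difference between $X_i$ and $X_{i+1}$ takes $O(1)$ operations. So we can list the $c(X_i,X_{i+1})$ permitted moves and choose one in $O(n^2)$ operations. Both procedures have $3n$ steps, and the theorem follows.
\end{proof}

\subsection{Proof of Lemma~\ref{l:hook}}\label{s:proof}

We work with a slightly more general series, which will be used again in Section~\ref{s:non}. Let $x_1,\ldots,x_d$ be variables, and let $\gamma_1,\ldots,\gamma_d$ be non-zero rational numbers with sum $0$. Put
\begin{equation}\label{e:G}
 A_k=\sum_{r}\gamma_rx_r^k,\qquad G=\exp\Big(\sum_{k\ge1}\frac{A_kp_k}{k}\Big).
\end{equation}
The series in~\eqref{e:hook} is the case $(x_1,x_2)=(x,y)$ and $(\gamma_1,\gamma_2)=(1,-1)$. Define
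\[
 Q_r=\sum_{k\ge1}p_kx_r^k,\qquad \dot Q_r=\sum_{k\ge1}kp_kx_r^k,\qquad R_r=N+Q_r,\qquad E_r=\frac{x_r}{\gamma_r}\frac{\partial}{\partial x_r}.
\]
Differentiating~\eqref{e:G} gives
\begin{equation}\label{e:basic}
 k\,\partial_kG=A_kG,\qquad E_rG=Q_rG,\qquad E_r^2G=\big(Q_r^2+\gamma_r^{-1}\dot Q_r\big)G .
\end{equation}
Since $A_0=0$, we have
\begin{equation}\label{e:UG}
 UG=\sum_{k\ge1}A_kp_{k+1}\,G=\sum_{k\ge1}A_{k-1}p_k\,G=\sum_r\frac{\partial G}{\partial x_r}.
\end{equation}
Similarly, $SG=\sum_{a,a'\ge0}A_{a+a'+2}\,p_ap_{a'}G$ and $JG=\sum_{k,l\ge1}A_kA_l\,p_{k+l-2}G$. For the latter, note that $\sum_{k,l\ge1}x_r^kx_u^l\,p_{k+l-2}$ equals $x_r^2(R_r+\dot Q_r)$ if $r=u$, and equals $x_rx_u(x_rR_r-x_uR_u)/(x_r-x_u)$ otherwise. Introduce the operators
\[
 B=\sum_rx_r^2\big(\gamma_r(N+E_r)^2+N+E_r\big),\qquad
 C=\sum_{r\ne u}\frac{\gamma_r\gamma_ux_rx_u}{x_r-x_u}\big(x_r(N+E_r)-x_u(N+E_u)\big),
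\]
where the second sum is over ordered pairs. Using~\eqref{e:basic}, we obtain
\begin{equation}\label{e:SJB}
\begin{gathered}
 SG=\sum_r\gamma_rx_r^2R_r^2\,G,\qquad
 JG=\sum_r\gamma_r^2x_r^2(R_r+\dot Q_r)\,G+CG,\\
 BG=\sum_r x_r^2\big(\gamma_rR_r^2+R_r+\dot Q_r\big)G .
\end{gathered}
\end{equation}

\begin{proof}[Proof of Lemma~\ref{l:hook}]
Take $\gamma=(1,-1)$, and write $G=1+(x-y)H$ with $H=\sum h_{i,j}x^iy^j$. On setting $y=x$, both $H$ and $\partial G/\partial x$ become $\sum_kp_kx^{k-1}$, which gives (a). The coefficient of $p_\lambda$ in $G$ is $z_\lambda^{-1}\prod_r(x^{\lambda_r}-y^{\lambda_r})$, which gives (b). The derivation $\partial/\partial x+\partial/\partial y$ annihilates $x-y$. So~\eqref{e:UG} implies $UH=\partial H/\partial x+\partial H/\partial y$, which gives (c).

For (d), we have $\gamma_r^2=1$, and so $DG=(B+C)G$ by~\eqref{e:SJB}. We apply $B+C$ to the terms of~\eqref{e:hook}. First,
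\[
 (B+C)1=N(N+1)x^2-N(N-1)y^2-2Nxy=(x-y)\big(N(N+1)x+N(N-1)y\big).
\]
Next, put $\xi=N+i$ and $\eta=N-j$. The operators $N+E_1$ and $N+E_2$ multiply $x^iy^j$ by $\xi$ and $\eta$ respectively. Hence
\begin{align*}
 \frac{B\big((x-y)x^iy^j\big)}{x^iy^j}&=(\xi+1)(\xi+2)x^3-\xi(\xi+1)x^2y-\eta(\eta-1)xy^2+(\eta-1)(\eta-2)y^3,\\
 \frac{C\big((x-y)x^iy^j\big)}{x^iy^j}&=-\frac{2xy}{x-y}\big((\xi+1)x^2-(\xi+\eta)xy+(\eta-1)y^2\big)=-2xy\big((\xi+1)x-(\eta-1)y\big).
\end{align*}
The sum of these two expressions is $(x-y)\big((\xi+1)(\xi+2)x^2-(\eta-1)(\eta-2)y^2\big)$. Since $DG=(x-y)DH$, it follows that
\begin{align*}
 DH={}&N(N+1)x+N(N-1)y\\
 &+\sum_{i,j\ge0}h_{i,j}\,x^iy^j\big((N+i+1)(N+i+2)x^2-(N-j-1)(N-j-2)y^2\big).
\end{align*}
Comparing coefficients proves (d).
\end{proof}

\section{General maps}\label{s:maps}

Given a map, colour its vertices black, place a white vertex in each face, join it to every corner of that face, and delete the original edges. This classical construction of Tutte~\cite{Tut} works on every surface (see~\cite{CMS,CD}). It is a bijection from rooted maps with $n$ edges, $n_v$ vertices and $n_f$ faces to rooted bipartite quadrangulations of the same surface with $n$ faces, $n_v$ black vertices and $n_f$ white vertices. The root side of the quadrangulation is directed from black to white. The inverse draws the diagonal between the black corners of each face. It therefore suffices to generate these quadrangulations.

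Patches are now made of quadrangles whose corners are alternately black and white, and all gluings respect the colours. Every boundary cycle has even length. The type of a patch is $X=(m,v_1,v_2,\lambda)$, where $m$ is the number of quadrangles, $v_1$ and $v_2$ count the black and white interior vertices, and $\lambda$ lists the \emph{half-lengths} of the boundary cycles. With $L=|\lambda|\le m+1$, there are $2L$ open sides. So $b(X)=2L$ and $t(X)=2m-L$. The initial type is $(1,0,0,(2))$, and we use the monomial $N^{v_1}M^{v_2}p_\lambda$.

Suppose that the selected side $s$ lies on a cycle of half-length $k$. Attaching a new quadrangle changes $k$ to $k+1$. Otherwise $s$ is glued to a side whose colours occur in the opposite order. There are $k$ such sides on the same cycle, one for each pair $(a,a')$ with $a+a'=k-1$. Here $2a$ sides lie between the two black ends, and $2a'$ lie between the two white ends. The cycle splits into cycles of half-lengths $a$ and $a'$, where $a=0$ gives a black interior vertex and $a'=0$ gives a white one. On another cycle, of half-length $l$, there are $l$ such sides, and each gives a single cycle of half-length $k+l-1$. Thus the three kinds of move are enumerated by $2U$, $2S'$ and $2J'$, where
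\[
 S'=\sum_{k\ge1}k\sum_{a+a'=k-1}p^\bullet_ap^\circ_{a'}\,\partial_k,\qquad
 J'=\sum_{k,l\ge1}kl\,p_{k+l-1}\,\partial_k\partial_l .
\]
Here $p_0^\bullet=N$, $p_0^\circ=M$, and $p_a^\bullet=p_a^\circ=p_a$ for $a\ge1$. Put $D'=S'+J'$, and let $\Phi'_{m,L}$ be the generating polynomial of the weights $W$. Then $\Phi'_{1,2}=p_2$, and in place of~\eqref{e:Phi} we have
\begin{equation}\label{e:Phi2}
 \Phi'_{m,L}=\frac{U\Phi'_{m-1,L-1}}{L-1}+\frac{D'\Phi'_{m,L+1}}{L+1},
\end{equation}
again with the first term omitted if $L\le1$.

\begin{lemma}\label{l:hook2}
We have $D'h_{0,0}=NM$. If $i,j\ge0$ and $i+j\ge1$, then
\[
 D'h_{i,j}=(N+i)(M+i)\,h_{i-1,j}-(N-j)(M-j)\,h_{i,j-1}.
\]
\end{lemma}

\begin{proof}
In the notation of Section~\ref{s:proof}, define
\[
 B'=\sum_r\gamma_rx_r(N+E_r)(M+E_r),\qquad
 C'=\sum_{r\ne u}\frac{\gamma_r\gamma_ux_rx_u}{x_r-x_u}(E_r-E_u).
\]
The sum $\sum_{k,l\ge1}x_r^kx_u^l\,p_{k+l-1}$ equals $x_r\dot Q_r$ if $r=u$, and equals $x_rx_u(Q_r-Q_u)/(x_r-x_u)$ otherwise. So~\eqref{e:basic} gives
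\begin{equation}\label{e:SJB2}
\begin{gathered}
 S'G=\sum_r\gamma_rx_r(N+Q_r)(M+Q_r)\,G,\qquad
 J'G=\sum_r\gamma_r^2x_r\dot Q_r\,G+C'G,\\
 B'G=\sum_rx_r\big(\gamma_r(N+Q_r)(M+Q_r)+\dot Q_r\big)G .
\end{gathered}
\end{equation}
For $\gamma=(1,-1)$ it follows that $D'G=(B'+C')G$. Now $(B'+C')1=NM(x-y)$. Writing $\phi(e)=(N+e)(M+e)$, we also have
\begin{align*}
 \frac{(B'+C')\big((x-y)x^iy^j\big)}{x^iy^j}
 &=\phi(i+1)x^2-\big(\phi(i)+\phi(-j)+2(i+j+1)\big)xy+\phi(-j-1)y^2\\
 &=(x-y)\big(\phi(i+1)x-\phi(-j-1)y\big).
\end{align*}
Dividing by $x-y$ and comparing coefficients completes the proof.
\end{proof}

Define $f'_m(i,j)\in\mathbb Q[N,M]$ as follows, with $L=i+j+1$. It is $0$ if $m=0$, $i<0$, $j<0$ or $L>m+1$. We set $f'_1(1,0)=f'_1(0,1)=1$. In all other cases,
\begin{equation}\label{e:f2}
\begin{split}
 f'_m(i,j)={}&\frac{i\,f'_{m-1}(i-1,j)+j\,f'_{m-1}(i,j-1)}{L-1}\\
 &+\frac{(N+i+1)(M+i+1)f'_m(i+1,j)-(N-j-1)(M-j-1)f'_m(i,j+1)}{L+1},
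\end{split}
\end{equation}
with the first fraction omitted if $L=1$. By~\eqref{e:Phi2} and Lemmas~\ref{l:hook} and~\ref{l:hook2}, the induction used for Corollary~\ref{c:eval} gives
\[
 \Phi'_{m,L}=\sum_{i+j=L-1}f'_m(i,j)\,h_{i,j}\quad(L\ge1),\qquad \Phi'_{m,0}=NMf'_m(0,0).
\]
Hence $W(m,v_1,v_2,\lambda)$ is given by~\eqref{e:eval}, with $[N^{v_1}M^{v_2}]f'_m$ in place of $[N^v]f_m$.

\begin{quote}
\textbf{Algorithm} \Map$(n,n_v,n_f)$:\\
Compute $f'_m(i,j)$ for all $m\le n$ using~\eqref{e:f2}.\\
Generate a quadrangulation by \Build$(\Trace(n,n_v,n_f,\emptyset))$.\\
Output the map that corresponds to it under Tutte's bijection.
\end{quote}

\begin{proof}[Proof of Theorem~\ref{t:map}]
Anchor each quadrangulation by a sequence of $2n$ sides, as in the proof of Theorem~\ref{t:unif}. That proof used only connectedness, the uniqueness of root-preserving isomorphisms, and the fact that $b(X)$ is the number of open sides. It therefore shows that the output is uniform.

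The table contains $O(n^3)$ polynomials, each with $O(n^2)$ coefficients. After scaling by $\Lambda^{t}$ these are integers with $O(n^2)$ bits, as before. A predecessor of a type is obtained by decreasing one part by $1$, replacing two parts $a,a'$ (possibly $0$) by $a+a'+1$, or replacing a part $a$ by two positive parts with sum $a+1$. There are again $O(n)$ choices, so the proof of Theorem~\ref{t:time} gives $O(n^3)$ operations per sample.

If only the genus $g$ is specified, let the type record $v_1+v_2$ in place of $v_1$ and $v_2$, and start \Trace\ from $(n,n+2-2g,\emptyset)$. This amounts to setting $M=N$, so each polynomial has only $O(n)$ coefficients.
\end{proof}

\section{Non-orientable surfaces}\label{s:non}

We now let the polygons be unoriented, so that two sides can be identified in either direction. The root is a side together with a direction, and it is still true that a root-preserving isomorphism is unique. For quadrangulations, the root is directed from black to white and gluings respect the colours. We first consider runs on all surfaces together, and then separate out the non-orientable ones.

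The initial patches, the attach moves, and the numbers $b(X)$ and $t(X)$ are unchanged. For triangles, two sides of the same cycle of length $k$ can now also be glued with a twist. This leaves a single cycle of length $k-2$, or one new interior vertex if $k=2$. Two sides of different cycles can be glued in two ways, which have the same effect on $v$ and $\lambda$. So $D$ is replaced by
\[
 \widetilde D=S+K+2J,\qquad\text{where}\quad K=\sum_{k\ge2}k(k-1)\,p_{k-2}\,\partial_k .
\]
For quadrangles, the selected side can now be glued to any other open side, in exactly one way. On its own cycle, of half-length $k$, there are $k-1$ new partners, each giving a cycle of half-length $k-1$. On every other cycle the number of partners doubles. So $D'$ is replaced by
\[
 \widetilde D'=S'+K'+2J',\qquad\text{where}\quad K'=\sum_{k\ge2}k(k-1)\,p_{k-1}\,\partial_k .
\]
Let $\widetilde W(X)$ be the total weight of the runs that end in type $X$ when these moves are allowed. Its generating polynomials satisfy~\eqref{e:Phi} with $\widetilde D$ in place of $D$, or~\eqref{e:Phi2} with $\widetilde D'$ in place of $D'$.

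\begin{lemma}\label{l:non}
For either kind of polygon, $\widetilde W(X)$ can be computed exactly in time polynomial in the number of polygons of $X$.
\end{lemma}

\begin{proof}
Take $d=3$ and $\gamma=(\frac12,\frac12,-1)$ in~\eqref{e:G}, and write $G=\sum_\beta q_\beta x^\beta$, where $\beta$ ranges over triples of non-negative integers. Each $q_\beta$ is a linear combination of monomials $p_\lambda$ with $|\lambda|=|\beta|$. There are $O(L^2)$ triples with $|\beta|=L$. We show that the recurrences can be solved within the span of the $q_\beta$.

Putting $x_1=x_2=x_3$ in $E_1G=Q_1G$ gives $p_L=\sum_{|\beta|=L}2\beta_1q_\beta$ for $L\ge1$. This expresses the initial values in the required form. By~\eqref{e:UG}, we have $Uq_\beta=\sum_r(\beta_r+1)q_{\beta+e_r}$, where $e_r$ is the $r$th unit vector. By~\eqref{e:basic},
\[
 KG=\sum_r\gamma_rx_r^2(R_r+\dot Q_r)\,G,\qquad K'G=\sum_r\gamma_rx_r\dot Q_r\,G .
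\]
Each $\gamma_r$ satisfies $2\gamma_r^2+\gamma_r=1$. So~\eqref{e:SJB} and~\eqref{e:SJB2} give
\begin{equation}\label{e:non}
 \widetilde DG=(B+2C)G,\qquad \widetilde D'G=(B'+2C')G .
\end{equation}

In $CG$ and $C'G$, each series that is divided by $x_r-x_u$ vanishes when $x_r=x_u$. We may therefore replace that division by the linear operator
\[
 \psi\longmapsto\frac{\psi-\psi|_{x_r=x_u}}{x_r-x_u},
\]
which sends each monomial to a sum of monomials. After this replacement, $B+2C$ and $B'+2C'$ are explicit linear operators on polynomials in $x_1,x_2,x_3$. They raise the degree by $2$ and by $1$ respectively. Comparing coefficients of $x^\beta$ in~\eqref{e:non} now expresses $\widetilde Dq_\beta$ as a combination of the $q_{\beta'}$ with $|\beta'|=|\beta|-2$, and $\widetilde D'q_\beta$ as a combination of those with $|\beta'|=|\beta|-1$. The multipliers are polynomials in $N$ and $M$ of degree at most $2$. Their coefficients lie in $\frac14\mathbb Z$ and are bounded by a polynomial in $|\beta|$.

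Following the recurrences, we can thus write each generating polynomial as a combination of the $q_\beta$ with coefficients in $\mathbb Q[N,M]$. It does not matter that this expression need not be unique. The number of levels is linear in the number of polygons, so the degrees and bit lengths are polynomially bounded, as in Section~\ref{s:time}. Finally, the coefficient of $p_\lambda$ in $q_\beta$ is $z_\lambda^{-1}[x^\beta]\prod_rA_{\lambda_r}$. This is found by multiplying polynomials in three variables.
\end{proof}

Algorithm \Non\ uses types $(X,+)$ and $(X,-)$, where the sign records whether or not the patch is orientable. It calls \Trace\ and \Build\ with the final type $(Y,-)$. For triangulations of Euler characteristic $\chi$ we take $Y=(2n,n+\chi,\emptyset)$. For maps we take $Y=(n,n_v,n_f,\emptyset)$ with $n_v+n_f=n+\chi$, and then apply Tutte's bijection. If $n_v$ is not prescribed, the type records only the total number of interior vertices, as in Section~\ref{s:maps}.

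\begin{proof}[Proof of Theorem~\ref{t:non}]
An orientable patch has a unique orientation that agrees with the direction of the root. Since the patch is connected, a move keeps it orientable if and only if it is one of the oriented moves of Section~\ref{s:tri} or~\ref{s:maps}. A non-orientable patch remains non-orientable after every move. Let $c$ and $\widetilde c$ count the oriented moves and all moves respectively. Then the number of moves from $(X,+)$ to $(X',+)$ is $c(X,X')$, the number from $(X,+)$ to $(X',-)$ is $\widetilde c(X,X')-c(X,X')$, and the number from $(X,-)$ to $(X',-)$ is $\widetilde c(X,X')$. There are none from $(X,-)$ to $(X',+)$. Hence the signed types satisfy the assumptions of Section~\ref{s:relax}.

The runs that end in an orientable patch are exactly the oriented runs, and they have the same weights as before. So the total weights of $(X,+)$ and $(X,-)$ are $W(X)$ and $\widetilde W(X)-W(X)$. Both can be computed in polynomial time, by Sections~\ref{s:tri} and~\ref{s:maps} and Lemma~\ref{l:non}. A twisted gluing changes only one part of the partition, so each type still has $O(n)$ predecessors. Each patch admits $O(n^2)$ moves. Thus \Trace\ and \Build\ run in expected polynomial time.

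Finally, in a fixed rooted triangulation or quadrangulation, a side determines both its partner and the direction of the gluing. An anchoring therefore again has exactly one extension for each open side. The proof of Theorem~\ref{t:unif} applies, and shows that the output is uniform.
\end{proof}

\end{document}
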